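# The Extremal Gain of Optimal versus Binary Power Control in $K$ User Interference Networks Is $\sqrt{2K}-5/6+o(1)$, in GDoF and in Sum Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pezeshkpour, Geng and Jafar showed that the largest Generalized Degrees of Freedom (GDoF) gain $\mu_K$ of optimal over binary (on/off) power control in a $K$ user interference network lies between $\lfloor\sqrt K\rfloor$ and $2.5\sqrt K$. They also showed that for $K\le4$ it equals the largest sum-rate gain $\eta_K$ over all SNRs. We prove that $\eta_K=\mu_K$ for every $K$, and that the common value is the optimum of an explicit linear program of size $O(K^2)$. This value lies between $\sqrt{2K-1}-1$ and $\sqrt{2K-1}-1/2$ for all $K\ge2$. For large $K$ it equals $\sqrt{2K}-5/6$, plus an explicit oscillating term of order $K^{-1/2}$, plus an error $O(\log K/K)$.

## I. Introduction

When receivers treat interference as noise (TIN), the throughput of a network depends on the transmit powers that it selects. Allowing each transmitter only silence or full power reduces this selection to scheduling. The restriction costs nothing in sum rate for two links [2], [3] or for the uplink of a single cell [4], and simulations of larger networks often show little loss [3]. Extremal network theory [5] asks how large such a loss can be over all networks. Worst-case comparisons of fixed and optimized powers have also been studied for a different objective, the scheduling of links that must meet an SINR threshold [6], [7].

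The closest earlier work is that of Chan, Pezeshkpour, Geng and Jafar [1], which poses the question in the GDoF framework [8], [9]. Its main theorem is $\mu_K=\Theta(\sqrt K)$, with $\lfloor\sqrt K\rfloor\le\mu_K\le2.5\sqrt K$. The upper bound improves to $1.5\sqrt K$ for perfect squares. The exact value of $\mu_K$ is found there for $K\le6$. Its authors expect $\mu_K$ to track the extremal sum-rate gain $\eta_K$ closely, and they prove equality for $K\le4$. This leaves open the leading constant, the exact gain for general $K$, and the possibility of a larger gain at finite SNR.

We address all three questions. Theorem 1 identifies both $\mu_K$ and $\eta_K$ with one linear program. Its constraints are the GDoF bounds of [1, Lemma 4]. We show that these bounds are complete, and that they also hold at finite SNR after a nonlinear change of the power scale. Theorem 2 evaluates the program with an error that vanishes as $K$ grows. The leading constant is $\sqrt2$, and the constant $5/6$ emerges from the renewal equation of the uniform distribution.

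*Notation:* We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. The distance from $x$ to the nearest integer is $\|x\|$. Logarithms are natural unless a base is shown. Constants implied by $O(\cdot)$ are absolute.

## II. System Model

There are $K$ single-antenna transmitter-receiver pairs. Noise powers and peak transmit powers are normalized to one, and $g_{ij}\ge0$ is the power gain from Transmitter $j$ to Receiver $i$. With powers $\boldsymbol p\in[0,1]^K$, TIN gives User $i$ the rate
$$R_i(\boldsymbol g,\boldsymbol p)=\log\Big(1+\frac{g_{ii}p_i}{1+\sum_{j\ne i}g_{ij}p_j}\Big).$$
In the GDoF setting, $g_{ij}=P^{\alpha_{ij}}$ and $p_i=P^{r_i}$, where $\alpha_{ij}\ge0$ and $-\infty\le r_i\le0$. The GDoF of User $i$ is
$$\lim_{P\to\infty}\frac{R_i}{\log P}=\Big(\alpha_{ii}+r_i-\max_{j\ne i}(\alpha_{ij}+r_j)^+\Big)^+. \tag{1}$$

### A. Optimal and Binary Power Control

Optimal power control (OPC) maximizes $\sum_iR_i$ over $\boldsymbol p\in[0,1]^K$, and binary power control (BPC) maximizes it over $\{0,1\}^K$. Call the maxima $R_{\Sigma,o}(\boldsymbol g)$ and $R_{\Sigma,b}(\boldsymbol g)$. Likewise, let $D_{\Sigma,o}(\boldsymbol\alpha)$ and $D_{\Sigma,b}(\boldsymbol\alpha)$ be the maxima of the sum GDoF over $\boldsymbol r\in[-\infty,0]^K$ and $\boldsymbol r\in\{-\infty,0\}^K$.

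## III. Results: Extremal GDoF and Sum-Rate Gains

The two extremal gains are
$$\mu_K=\sup_{\boldsymbol\alpha}\frac{D_{\Sigma,o}(\boldsymbol\alpha)}{D_{\Sigma,b}(\boldsymbol\alpha)},\qquad \eta_K=\sup_{\boldsymbol g}\frac{R_{\Sigma,o}(\boldsymbol g)}{R_{\Sigma,b}(\boldsymbol g)},$$
where the suprema range over networks with a positive denominator. In [1], $\eta_K$ is restricted to gains of the form $P^{\alpha_{ij}}$. That version lies between the two quantities above, so our results apply to it too.

A *profile* is a pair $(\boldsymbol y,\boldsymbol b)\in\mathbb R^K\times\mathbb R^K$ with $0\le y_1\le\dots\le y_K$ and $d_i\triangleq b_i-y_i\ge0$ for all $i$. For $1\le j<k\le K$ put
$$L_{jk}=d_j+d_k+\sum_{i<j}(b_i-y_k)^+,$$
and define
$$\lambda_K=\max\Big\{\sum_{i=1}^Kd_i:\ (\boldsymbol y,\boldsymbol b)\text{ is a profile},\ \ b_i\le1\ \ \forall i,\ \ L_{jk}\le1\ \ \forall j<k\Big\}. \tag{2}$$

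**Theorem 1.** *For every $K\in\mathbb N$, $\ \eta_K=\mu_K=\lambda_K$.*

The proof is in Section V.

*Observation (1).* With one auxiliary variable for each $(b_i-y_k)^+$, (2) is a linear program with $O(K^2)$ variables and constraints. Hence $\mu_K$ is rational and can be computed in time polynomial in $K$.

*Observation (2).* The proof shows that $\mu_K$ is attained by a network in which the strength of each cross link depends only on its transmitter.

**Corollary 1.** *For networks with up to seven users, the extremal gains are as follows.*

| $K$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $\eta_K=\mu_K$ | $1$ | $3/2$ | $2$ | $9/4$ | $41/16$ | $149/52$ |

The values of $\mu_2,\dots,\mu_6$ and $\eta_2,\eta_3,\eta_4$ are from [1]. Our main result concerns networks of arbitrary size.

**Theorem 2.** *For every $K\ge2$,*
$$\sqrt{2K-1}-1\ \le\ \mu_K=\eta_K\ \le\ \sqrt{2K-1}-\tfrac12. \tag{3}$$
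*Moreover, as $K\to\infty$,*
$$\mu_K=\eta_K=\sqrt{2K}-\frac56-\frac{1-\|\sqrt{2K}\|^2}{2\sqrt{2K}}+O\Big(\frac{\log K}{K}\Big). \tag{4}$$

The proof is in Section VI.

*Observation (3).* The error in (4) is smaller than the effect of a single additional user. Indeed, (4) implies $\mu_{K+1}-\mu_K=1/\sqrt{2K}+O(\log K/K)$.

*Observation (4).* The growth of $\mu_K$ for small $K$ was found in [1] to be irregular. An oscillation persists for large $K$: the limit points of $\sqrt{2K}\,(\mu_K-\sqrt{2K}+5/6)$ fill the interval $[-1/2,-3/8]$.

## IV. Key Lemmas

For a profile, set $y_0=0$ and
$$\Delta_k=y_k-y_{k-1},\qquad F_k=\sum_{i\le k}(b_i-y_k)^+ .$$
The first lemma turns a profile into a network. The five and six user examples of [1] have this form.

**Lemma 1.** *Given a profile, let $\alpha_{ii}=b_i$, and $\alpha_{ij}=y_j$ for $i\ne j$. Then $D_{\Sigma,o}(\boldsymbol\alpha)\ge\sum_id_i$, and $D_{\Sigma,b}(\boldsymbol\alpha)$ is at most the largest of the numbers $b_i$ and $L_{jk}$. If in addition*
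$$\sum_{j<i<k}(b_i-y_k)^+\ge y_{k-1}-y_j\quad\text{whenever } j\le k-2\text{ and }b_j>y_k, \tag{5}$$
*then $D_{\Sigma,b}(\boldsymbol\alpha)$ is at most the largest of the numbers $b_i$ and $F_k+\Delta_k$.*

*Proof.* By (1), the allocation $r_i=-y_i$ gives User $i$ exactly $d_i$ GDoF.

For BPC, take an optimal set $S$ of active users that has the least size. Each of its users has positive GDoF, since otherwise that user could be switched off. If $|S|\le1$, the sum GDoF is at most $\max_ib_i$. Otherwise let $j<k$ be the two largest indices in $S$. User $k$ obtains $b_k-y_j$, and every other $i\in S$ obtains $b_i-y_k>0$. Thus $b_j>y_k$, and the sum GDoF is at most $L_{jk}$. For such a pair,
$$F_k+\Delta_k-L_{jk}=\sum_{j<i<k}(b_i-y_k)^+-(y_{k-1}-y_j).$$
This is zero if $j=k-1$, and is nonnegative under (5) if $j\le k-2$. $\square$

The next lemma goes in the opposite direction. It is a finite-SNR counterpart of [1, Lemma 4], with no additive loss.

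**Lemma 2.** *For every $\boldsymbol g$ there is a profile with $\sum_id_i=R_{\Sigma,o}(\boldsymbol g)$ in which all $b_i$ and all $L_{jk}$ are at most $R_{\Sigma,b}(\boldsymbol g)$.*

*Proof.* Let $\boldsymbol p$ maximize the sum rate, and label the users so that $p_1\ge\dots\ge p_K$. Put
$$I_i=1+\sum_{l\ne i}g_{il}p_l,\qquad c_i=\frac{g_{ii}}{I_i},\qquad \gamma_i=c_ip_i,\qquad\theta_i=\frac{\gamma_i}{1+\gamma_i}.$$
Let $G=\max_ig_{ii}$, so that $c_i\le G$. Define a profile by
$$d_i=\log(1+\gamma_i),\qquad y_i=\log\frac{1+G}{1+Gp_i},\qquad b_i=d_i+y_i .$$
Then $\sum_id_i=R_{\Sigma,o}$. Also $b_i\le\log(1+G)\le R_{\Sigma,b}$, because BPC may activate the strongest direct link alone.

Fix $j<k$. If $p_k=0$, then $d_k=0$ and $y_k=\log(1+G)$, so $L_{jk}=d_j\le R_{\Sigma,b}$. Suppose now that $p_k>0$. Activate $S=[j]\cup\{k\}$ at full power. Let $I_i^S=1+\sum_{l\in S\setminus\{i\}}g_{il}$, and let $R_i^S=\log(1+g_{ii}/I_i^S)$ be the resulting rates.

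First consider $i<j$. Every $l\in S$ has $p_l\ge p_k$, so $p_kI_i^S\le I_i$. Since $(1+xp_i)/(1+xp_k)$ is nondecreasing in $x\ge0$,
$$R_i^S\ge\log(1+c_ip_k)\ge d_i-\log\frac{1+Gp_i}{1+Gp_k}=b_i-y_k .$$
Rates are nonnegative, so
$$R_i^S\ge(b_i-y_k)^+,\qquad i<j. \tag{6}$$

Next consider Users $j$ and $k$ together. Put $w_i=g_{ik}p_k/I_i$ for $i\ne k$. Decreasing $p_k$ cannot increase the sum rate, so
$$0\le p_k\frac{\partial}{\partial p_k}\sum_iR_i=\theta_k-\sum_{i\ne k}\theta_iw_i .$$
In particular, $\theta_jw_j\le\theta_k$.

Let $\rho=p_j/p_k\ge1$ and $J=1+w_j(\rho-1)\ge1$. The ordering of the powers gives
$$p_jI_k^S\le I_k,\qquad p_jI_j^S\le I_j+g_{jk}(p_j-p_k)=JI_j .$$
Hence $R_k^S\ge\log(1+\rho\gamma_k)$ and $R_j^S\ge\log(1+\gamma_j/J)$. Moreover,
$$\frac{1+\gamma_j}{1+\gamma_j/J}=1+\frac{\gamma_j(J-1)}{J+\gamma_j}\le1+\theta_jw_j(\rho-1)\le1+\theta_k(\rho-1)=\frac{1+\rho\gamma_k}{1+\gamma_k}.$$
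Therefore $R_j^S+R_k^S\ge d_j+d_k$. Adding (6) gives $L_{jk}\le\sum_{i\in S}R_i^S\le R_{\Sigma,b}$. $\square$

To bound $\lambda_K$ from above, we average its constraints over windows of consecutive users. Such windows are used in [1, Lemma 5]. Here their lengths and weights are determined by an adjustable sequence of times.

**Lemma 3.** *Let $t_1\le\dots\le t_{K+1}$ satisfy $t_{k+1}-t_{k-1}\le1$ for $2\le k\le K$. Put*
$$Q_k=\sum_{i<k}(1+t_i-t_k)^+,\qquad \omega_k=t_{k+1}-t_k\ \ (k\le K),\qquad\omega_{K+1}=0 .$$
*Then*
$$\lambda_K\le t_{K+1}-t_1+\max_{k\in[K+1]}(Q_k-\omega_k).$$

*Proof.* Take a profile that is feasible in (2). Put $\Delta_{K+1}=1-y_K$, so that $\Delta_1,\dots,\Delta_{K+1}$ are nonnegative and sum to one. Let $Y(s)=y_k$ on $[t_k,t_{k+1})$, and $Y(s)=1$ for $s\ge t_{K+1}$. Define
$$W(s)=\sum_{i:\ t_i\le s<t_i+1}(b_i-Y(s)).$$
On $[t_k,t_{k+1})$ with $2\le k\le K$, the indices in this sum lie in $[k]$ and include $k-1$ and $k$. Hence $W(s)\le L_{k-1,k}-\Delta_k\le1-\Delta_k$. On $[t_1,t_2)$ we have $W(s)\le b_1-y_1\le1-\Delta_1$. For $s\ge t_{K+1}$ we have $W(s)\le0$. Consequently,
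$$\sum_id_i=\int_{t_1}^\infty W(s)\,ds+\sum_i\int_{t_i}^{t_i+1}(Y(s)-y_i)\,ds\le\sum_{k=1}^K\omega_k(1-\Delta_k)+\sum_{k=1}^{K+1}\Delta_kQ_k .$$
The right side equals $t_{K+1}-t_1+\sum_k\Delta_k(Q_k-\omega_k)$, which proves the claim. $\square$

Both bounds in (4) will be built from the function defined by
$$U(t)=0\quad(t<0),\qquad U(t)=1+\int_{t-1}^tU(s)\,ds\quad(t\ge0). \tag{7}$$
This is the renewal function of the uniform distribution on $[0,1]$. Its linear asymptote is classical [10, Ch. XI], but we prove all the properties that we need. For $t\ge0$ let $u(t)=U(t)-U(t-1)$. By (7), the measure $dU$ consists of a unit atom at zero and the density $u$ on $(0,\infty)$.

**Lemma 4.** *The function $u$ has finite total variation and satisfies $1\le u\le e$. For $0\le t\le M$,*
$$u(t)=2+O(2^{-t}),\qquad U(t)=2t+\tfrac23+O(2^{-t}), \tag{8}$$
$$\int_{[0,t]}(1+s-t)^+\,dU(s)=1, \tag{9}$$
$$\int_{[0,t]}\big(U(M-t)-U(M-s-1)\big)^+dU(s)=u(M), \tag{10}$$
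$$\int_{[0,M]}u(M-s)\,dU(s)=2U(M)-\tfrac23+O\big((1+M)2^{-M}\big). \tag{11}$$

*Proof.* The left side of (9) equals $\int_{t-1}^t(U(t)-U(r))\,dr$, which is one by (7).

We have $u(t)=e^t$ on $[0,1)$ and $u(t)=\int_0^1u(t-s)\,ds$ for $t\ge1$. On $[1,\infty)$ the function $u$ is continuous and starts at $e-1$. Being its own moving average, it cannot reach $1$ or $e$ there for a first time. Thus $1\le u\le e$.

Put $v=u-2$. For $t\ge1$, (9) reads $\int_0^1(1-s)u(t-s)\,ds=1$. Subtracting this from the moving-average identity gives
$$v(t)=\int_0^1s\,v(t-s)\,ds .$$
Hence $\sup_{[m+1,\infty)}|v|\le\frac12\sup_{[m,\infty)}|v|$ for $m\ge0$, and so $v(t)=O(2^{-t})$. The variation of $u$ is finite because $u'(t)=v(t)-v(t-1)$ for almost all $t>1$.

Integrating (7) over $[0,t]$ gives $\int_0^1(1-s)U(t-s)\,ds=t$. For $t\ge1$, substitute $U(t-s)=U(t)-2s+O(2^{-t})$. This yields $U(t)/2-1/3=t+O(2^{-t})$ and completes (8).

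For (10), give the quadrant $s,r\ge0$ the measure $dU(s)\,dU(r)$. The strip $M-1<s+r\le M$ has measure
$$u(M)+\int_0^Mu(s)u(M-s)\,ds. \tag{12}$$
Its parts with $s>t$ and with $r>M-t$ are disjoint. Their measures are $\int_t^Mu(s)u(M-s)\,ds$ and $\int_0^tu(s)u(M-s)\,ds$, respectively. The rest of the strip therefore has measure $u(M)$, and this measure is the left side of (10).

Finally, the left side of (11) equals (12). Substitute $u=2+v$ and use $\int_0^Mv=U(M)-1-2M$. Then (12) becomes $4U(M)-4M-2+O((1+M)2^{-M})$, and (11) follows from (8). $\square$

## V. Proof of Theorem 1

Lemma 1, applied to an optimal profile in (2), gives $\lambda_K\le\mu_K$. Dividing the profile of Lemma 2 by $R_{\Sigma,b}$ makes it feasible in (2), so $\eta_K\le\lambda_K$.

Now fix $\boldsymbol\alpha$, set $g_{ij}=P^{\alpha_{ij}}$, and let $P\to\infty$. By (1), $\liminf R_{\Sigma,o}/\log P\ge D_{\Sigma,o}$. Also $R_{\Sigma,b}/\log P\to D_{\Sigma,b}$, since there are finitely many binary allocations. Hence $\mu_K\le\eta_K$, and the three quantities coincide. $\square$

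### A. Proof of Corollary 1

For $K\le6$, the listed values of $\mu_K$ are [1, Theorem 1], and our Theorem 1 gives $\eta_K$. Let $K=7$.

For the converse, take a feasible profile. To a singleton $\{i\}$ associate the inequality $d_i+y_i\le1$. To a larger set $S$, with largest indices $j<k$, associate
$$\sum_{i\in S}d_i-\sum_{i\in S,\ i<j}(y_k-y_i)\le1,$$
which follows from $L_{jk}\le1$. Add these inequalities with the following weights, where $123$ stands for $\{1,2,3\}$.

| $S$ | 12 | 123 | 124 | 12345 | 345 | 3456 | 4567 | 567 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| weight | 3 | 26 | 18 | 5 | 11 | 10 | 8 | 14 | 4 | 20 | 30 |

The result is $52\sum_id_i+49y_1+5y_2\le149$, so $\lambda_7\le149/52$.

For achievability, take
$$\boldsymbol y=(0,0,17,18,26,32,36),\qquad\boldsymbol b=(26,26,34,36,52,52,52).$$
Then $\sum_id_i=149$. For $k=2,\dots,7$, the lists $(L_{jk})_{j<k}$ are
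$$(52),\ (43,52),\ (44,52,51),\ (52,52,43,52),\ (46,46,37,40,52),\ (42,42,33,34,42,52).$$
Dividing the profile by $52$ gives $\lambda_7\ge149/52$. $\square$

## VI. Proof of Theorem 2

By Theorem 1, we may work with either $\mu_K$ or $\lambda_K$. We will use the identity
$$\sum_{m\ge0}\big(x-\tfrac12-m\big)^+=\frac{x^2-\|x\|^2}{2},\qquad x\ge0. \tag{13}$$
It holds because the sum equals $nx-n^2/2$, where $n$ is an integer nearest to $x$.

### A. Bounds for Every $K$

*Converse.* For $K\le6$, the upper bound in (3) follows from Corollary 1. For $K\ge7$, let $n\ge4$ be the integer nearest to $x=\sqrt{2K-1}$. In Lemma 3 take
$$t_k=\frac{k-1}{n}\quad(k\le K),\qquad t_{K+1}=\frac Kn+\frac1{n(n-1)} .$$
For $k\le K$ we have $Q_k\le\sum_{m=1}^{n-1}(1-m/n)=(n-1)/2$ and $\omega_k\ge1/n$. The extra term in $t_{K+1}$ gives $Q_{K+1}\le(n-1)/2-1/n$. Therefore
$$\lambda_K\le\frac{K-1}{n}+\frac{n-1}2+\frac1{n(n-1)}=x-\frac12+\frac{(n-x)^2-1+\frac2{n-1}}{2n}\le x-\frac12 .$$

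*Achievability.* The case $K=2$ is trivial. For $K\ge3$, put $x=\sqrt{2K-2}\ge2$, $\ell=x-\frac12$ and $h=(\ell-1)/2$. Define a profile by
$$y_i=(i-1-h)^+,\qquad b_i=\min\{i-1-h+\ell,\ K\}.$$
Then $\Delta_k\le1$, and by (13), $F_k\le\sum_{m\ge0}(\ell-m)^+\le K-1$. If $j<i<k$ and $b_j>y_k$, then $b_i\ge\min\{b_j+1,K\}\ge y_k+1$. Hence (5) holds, and Lemma 1 gives $D_{\Sigma,b}\le K$.

Without the truncations at $0$ and $K$, every $d_i$ would equal $\ell$. By (13), the truncations remove a total of at most $2\sum_{m\ge0}(h-m)^+\le\ell^2/4$. Thus
$$\mu_K\ge\ell-\frac{\ell^2}{4K}=x-1+\frac{x+7/4}{2x^2+4}\ge x-1+\frac1{2x}\ge\sqrt{2K-1}-1 .$$
This proves (3).

### B. Preparations for Large $K$

From now on $K$ is sufficiently large. Put
$$\nu=\sqrt{2K},\qquad\delta=\|\nu\|,\qquad k_0=\lceil20\nu\log_2\nu\rceil .$$
Each half of the proof uses a parameter $c=\nu/2+O(1)$. Given $c$, define $\tau(z)=0$ for $0\le z\le c$, and $cU(\tau(z))=z$ for $z\ge c$. By Lemma 4,
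$$\tau'(z)=\frac1{c\,u(\tau(z))}\in\Big[\frac1{ec},\frac1c\Big]\quad\text{for almost all }z>c, \tag{14}$$
and $\tau'$ has total variation $O(1/\nu)$. It follows from (14) that
$$\tau(z)\ge10\log_2\nu\qquad\text{for }z\ge k_0-3\nu. \tag{15}$$
A change of variables gives
$$\int_0^xf(\tau(z))\,dz=c\int_{[0,\tau(x)]}f\,dU,\qquad x\ge c. \tag{16}$$
If $f\ge0$ and $0\le x<c$, then (16) holds with $\le$ in place of equality.

We also use the trapezoidal rule for a Lipschitz function $f$ whose derivative has total variation $\operatorname{Var}(f')$:
$$\sum_{i=0}^mf(a+i)=\int_a^{a+m}f+\frac{f(a)+f(a+m)}2+O(\operatorname{Var}(f')). \tag{17}$$
Indeed, the error on each unit interval is at most the oscillation of $f'$ there.

### C. Converse for Large $K$

Let $n$ be the integer nearest to $\nu$, and put
$$c=\frac n2,\qquad C=\frac{n-1}2-\frac1n,\qquad \bar t_k=\tau\big(k-\tfrac12\big)\quad(k\in[K+1]).$$
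Let $\bar Q_k$ and $\bar\omega_k$ be the quantities of Lemma 3 for these times. We first estimate them, and then adjust the times slightly.

Apply (17) on $[\frac12,k-\frac12]$ to $f(z)=(1+\tau(z)-\bar t_k)^+$. This function is constant on $[0,\frac12]$, equals one at $k-\frac12$, and has $\operatorname{Var}(f')=O(1/n)$. By (16) and (9),
$$\bar Q_k=\int_0^{k-1/2}f-\frac12+O(1/n)\le c-\frac12+O(1/n).$$
Hence there is an absolute constant $A_0$ such that
$$\bar Q_k\le C+A_0/n,\qquad k\in[K+1]. \tag{18}$$

For $k_0\le k\le K$ we have a sharper estimate. By (8), (14) and (15), $\bar t_k-\bar t_{k-m}=m/n+O(\nu^{-9})$ for $-1\le m\le2n$. Terms with $m>2n$ do not contribute to $\bar Q_k$. Therefore
$$\bar Q_k-\bar\omega_k=C+O(\nu^{-8}),\qquad k_0\le k\le K. \tag{19}$$

For a constant $A>0$ chosen below, define
$$t_k=\bar t_k+An^{-3}\min\{k,k_0\}\quad(k\le K),\qquad t_{K+1}=\bar t_{K+1}+An^{-3}k_0+An^{-2}.$$
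All consecutive gaps are $O(1/n)$, so Lemma 3 applies. No gap has decreased, so $Q_k\le\bar Q_k$ and $\omega_k\ge\bar\omega_k$. The indices not covered by (19) fall into two cases.

- If $k\le n/4$, then $Q_k\le k\le C$.
- Suppose $n/4<k<k_0$ or $k=K+1$. There are at least $n/9$ indices $i\ge1$ with $n/8\le k-i\le n/4$. By (14), each contributes at least $1/2$ to $\bar Q_k$. The adjustment lowers each of these contributions by at least $A/(8n^2)$. Thus $Q_k\le\bar Q_k-A/(72n)$, and the choice $A=72A_0$ gives $Q_k\le C$ by (18).

It follows that $\max_k(Q_k-\omega_k)\le C+O(\nu^{-8})$. Since $U(\bar t_{K+1})=(2K+1)/n$ and $\bar t_1=0$, (8) gives
$$t_{K+1}-t_1=\frac{2K+1}{2n}-\frac13+O\Big(\frac{\log K}K\Big).$$
Lemma 3 now yields
$$\lambda_K\le\frac{2K-1}{2n}+\frac n2-\frac56+O\Big(\frac{\log K}K\Big)=\nu-\frac56-\frac{1-\delta^2}{2n}+O\Big(\frac{\log K}K\Big).$$
As $1/n=1/\nu+O(1/K)$, this is the upper bound in (4).

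### D. Achievability for Large $K$

We build a profile for a continuum of users, discretize it, and correct it near its two ends. This time take
$$c=\tfrac12\sqrt{2K-2+\delta^2},\qquad\kappa=\frac cK,\qquad M=\tau(K).$$
Then $U(M)=1/\kappa$ and $M=\Theta(\nu)$. Also
$$2c=\nu-\frac{2-\delta^2}{2\nu}+O(\nu^{-3}),\qquad\kappa=\frac1\nu+O(\nu^{-3}),\qquad2c\kappa=1+O(1/K). \tag{20}$$

*The continuous profile.* For $0\le z\le K$ define the nondecreasing functions
$$\tilde y(z)=1-\kappa U(M-\tau(z)),\qquad\tilde b(z)=1-\kappa U(M-\tau(z)-1).$$
They satisfy $\tilde y=0$ on $[0,c]$, $\tilde y(K)=1-\kappa$ and $\tilde b\le1$. Furthermore,
$$\tilde b(z)-\tilde y(z)=\kappa\,u(M-\tau(z))\in[\kappa,e\kappa],\qquad \tilde y'(z)=\frac{u(M-\tau(z))}{K\,u(\tau(z))}\le\frac eK, \tag{21}$$
where the second formula holds for almost all $z>c$. By Lemma 4, $\operatorname{Var}(\tilde y')=O(1/K)$.

*Discretization.* For $k\in[K]$ put
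$$y_k=\tilde y(k),\qquad\bar b_k=\int_{k-1}^k\tilde b(z)\,dz,\qquad\bar F_k=\sum_{i\le k}(\bar b_i-y_k)^+ .$$
By (16), (11) and (20), $\int_0^K(\tilde b-\tilde y)=2c-\frac13+O(1/K)$. By (17), $\sum_ky_k=\int_0^K\tilde y+\frac{1-\kappa}2+O(1/K)$. Combining these with (20),
$$\sum_k(\bar b_k-y_k)=2c-\frac56+\frac\kappa2+O(1/K)=\nu-\frac56-\frac{1-\delta^2}{2\nu}+O(1/K). \tag{22}$$

Jensen's inequality, (16) and (10) give
$$\bar F_k\le\int_0^k(\tilde b(z)-\tilde y(k))^+dz\le c\kappa\,u(M).$$
Also $\Delta_k\le e/K$. By (8) and (20), there is therefore an absolute constant $A_1$ such that
$$\bar F_k+\Delta_k\le1+A_1\nu^{-2},\qquad k\in[K]. \tag{23}$$

Now let $k_0\le k\le K-k_0$. For $z\in[k-3\nu,k]$, both $\tau(z)$ and $M-\tau(z)$ are at least $10\log_2\nu$, by (14) and (15). Thus (8) and (21) give $\Delta_k=1/K+O(\nu^{-9})$ and
$$\bar b_{k-m}-y_k=\frac{2c-\frac12-m}{K}+O(\nu^{-9}),\qquad0\le m\le2\nu .$$
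This is negative at $m=\lfloor2\nu\rfloor$. Since $\bar b_i$ is nondecreasing in $i$, larger $m$ contribute nothing to $\bar F_k$. Using (13) and $\|2c\|=\delta+O(1/\nu)$, we obtain
$$\bar F_k+\Delta_k=\frac{4c^2-\|2c\|^2+2}{2K}+O(\nu^{-8})=1+O(\nu^{-3}),\qquad k_0\le k\le K-k_0. \tag{24}$$

*Correction at the ends.* Set $b_i=\bar b_i-20A_1\nu^{-3}$ if $i\le k_0$ or $i\ge K-2k_0$, and $b_i=\bar b_i$ otherwise. This lowers the sum in (22) by $O(k_0\nu^{-3})=O(\log K/K)$.

By (21), $b_i-y_i\le e\kappa$, and $\bar b_i-y_k\ge\kappa-(k-i+1)e/K$ for $i\le k$. Since $1-e/10>1/2$, it follows that
$$b_i-y_k\ge\frac1{2\nu}\qquad\text{whenever }0\le k-i\le\nu/20. \tag{25}$$
In particular, $(\boldsymbol y,\boldsymbol b)$ is a profile, with $b_i\le1$ and $F_k\le\bar F_k$. The indices not covered by (24) fall into two cases.

- If $k\le\nu/20$, then $F_k+\Delta_k\le ke\kappa+e/K<1$.
- Suppose $\nu/20<k<k_0$ or $k>K-k_0$. At least $\nu/20$ indices $i$ lie in the range of (25). Each of these $b_i$ has been lowered, and its term in $F_k$ is still positive. Thus $F_k\le\bar F_k-A_1\nu^{-2}$, and (23) gives $F_k+\Delta_k\le1$.

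Hence $F_k+\Delta_k\le1+O(\nu^{-3})$ for all $k$.

It remains to check (5). Let $j\le k-2$ and $b_j>y_k$, and put $m=k-1-j$. By (25), the left side of (5) is at least $\min\{m,\lfloor\nu/20\rfloor\}/(2\nu)$. The right side is at most $me/K$ by (21). It is also at most $e\kappa$, because $y_{k-1}<b_j\le y_j+e\kappa$. For large $K$ we have $e/K\le1/(2\nu)$ and $e\kappa\le\lfloor\nu/20\rfloor/(2\nu)$, so (5) holds.

Lemma 1 and (22) now provide a network with
$$D_{\Sigma,b}\le1+O(\nu^{-3}),\qquad D_{\Sigma,o}\ge\nu-\frac56-\frac{1-\delta^2}{2\nu}-O\Big(\frac{\log K}K\Big).$$
Taking the ratio gives the lower bound in (4) and completes the proof. $\square$

## VII. Conclusion

For any number of users, no finite-SNR network has a larger gain from optimal over binary power control than the extremal GDoF network. That gain is given exactly by the linear program (2), lies within $1/4$ of $\sqrt{2K-1}-3/4$ for every $K\ge2$, and has the expansion (4). We have not found a closed form for the optimum of (2) at each $K$, and we do not claim that the error term in (4) is the smallest possible. These are worst-case results over unrestricted channel gains, and they are consistent with the small losses seen in simulations of typical networks.

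## References

[1] Y.-C. Chan, P. Pezeshkpour, C. Geng, and S. A. Jafar, "The extremal GDoF gain of optimal versus binary power control in $K$ user interference networks is $\Theta(\sqrt K)$," *IEEE Trans. Wireless Commun.*, 2023, doi:10.1109/TWC.2023.3249165. Statement numbers refer to arXiv:2205.02216.

[2] M. Ebrahimi, M. A. Maddah-Ali, and A. K. Khandani, "Power allocation and asymptotic achievable sum-rates in single-hop wireless networks," in *Proc. CISS*, 2006.

[3] A. Gjendemsjø, D. Gesbert, G. E. Øien, and S. G. Kiani, "Binary power control for sum rate maximization over multiple interfering links," *IEEE Trans. Wireless Commun.*, 2008.

[4] H. Inaltekin and S. V. Hanly, "Optimality of binary power-control in a single cell via majorization," arXiv:1105.5861.

[5] Y.-C. Chan, J. Wang, and S. A. Jafar, "Toward an extremal network theory—Robust GDoF gain of transmitter cooperation over TIN," *IEEE Trans. Inf. Theory*, 2020.

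[6] T. Moscibroda and R. Wattenhofer, "The complexity of connectivity in wireless networks," in *Proc. IEEE INFOCOM*, 2006.

[7] M. M. Halldórsson, S. Holzer, P. Mitra, and R. Wattenhofer, "The power of non-uniform wireless power," arXiv:1210.3371.

[8] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[9] C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, "On the optimality of treating interference as noise," *IEEE Trans. Inf. Theory*, 2015.

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.
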